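\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Nabla}{\bm{\nabla}}
\newcommand{\Lap}{\bm{\Delta}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title{An elementary proof of the splitting theorems\\ for Finsler manifolds}
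\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ohta's splitting theorem for complete Finsler manifolds
of nonnegative weighted Ricci curvature containing a straight line.
It rests on the Riccati equation along geodesics and the second derivative test,
and needs neither weak solutions nor elliptic regularity.
For Berwald spaces, the maximal splitting by isometries is obtained in one step
from the space of affine functions, and the Betti number estimate follows.
\end{abstract}

\section{Introduction}

A complete Riemannian manifold of nonnegative Ricci curvature which contains a straight line
is a product with $\R$.
This theorem of Cheeger and Gromoll (\cite{CG}) also holds for weighted manifolds
(\cite{Li}, \cite{FLZ}, \cite{WW}), and Ohta (\cite{Osplit}) extended it to Finsler manifolds $(M,F)$
with a measure $m$ whose \emph{weighted Ricci curvature} $\Ric_N$ is nonnegative.
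In this setting the Busemann function of a straight line is smooth, and its gradient flow
splits $(M,m)$ diffeomorphically.
If $(M,F)$ is a Berwald space, then the flow consists of isometries,
and $M$ splits off a flat factor which accounts for all straight lines.

The proof in \cite{Osplit} relies on the analysis of the nonlinear Laplacian.
It uses the Laplacian comparison theorem in the distributional sense (\cite{OS}),
a strong comparison principle for weak solutions of quasilinear equations (\cite{Da}, \cite{GS}),
and the $C^{1,\alpha}$ and higher regularity of such solutions (\cite{GS}, \cite{OS}).
Only then can the Bochner formula be applied to the Busemann function.
The recent extension to Finsler spacetimes by Caponio, Ohanyan and Ohta (\cite{COO})
is also based on elliptic equations.

The purpose of this article is to prove the theorems of \cite{Osplit}, under the same hypotheses,
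without these tools (Theorems~\ref{th:split}, \ref{th:Berwald}).
We apply the Laplacian only to smooth distance functions.
Two such functions support the two Busemann functions of a line at any given point,
and a barrier argument shows that the Busemann functions agree.
The support functions then touch along a line.
There they have the same gradient, so that the nonlinearity disappears,
and the Riccati equation forces their Hessians to tend to zero.
As a result the Busemann function $\bb$ satisfies
\[ \del_i\del_j \bb=\Gamma^k_{ij}(\Nabla\bb)\,\del_k\bb, \]
where $\Gamma^k_{ij}$ are the coefficients of the Chern connection.
This system expresses \emph{every} second derivative of $\bb$ through the first derivatives.
It therefore gives the smoothness of $\bb$ and the vanishing of its Hessian at the same time.

The strategy is modeled on Eschenburg and Heintze's proof of the Riemannian theorem (\cite{EH}).
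They obtain smoothness by showing that $\bb$ is affine along all geodesics.
In a general Finsler manifold the Hessian does not compute second derivatives along geodesics,
and the above system takes the place of that step.
The barrier argument is that of Hopf and Calabi (\cite{Ca}), in the quasilinear form due to
Andersson, Galloway and Howard (\cite{AGH}).
We prove the case we need, which is short because both support functions come with a one-sided Hessian bound.
Taking limits of Hessians along a line goes back to Hopf and Green (\cite{Gr}),
and the integrating factor used for $N=\infty$ is taken from Wylie (\cite{Wy}; see also \cite{FLZ}).
For Berwald spacetimes satisfying a metrizability condition,
an argument along the lines of Eschenburg's Lorentzian proof was given in \cite{LMO}.

The Berwald case is treated in \cite{Osplit} by two successive inductions and Szab\'o's rigidity theorem
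for surfaces.
Kell (\cite{Ke}) later approached it through Szab\'o's metrization theorem and the theorems
of Cheeger--Gromoll and de Rham.
We use none of these, and split along all affine functions at once
(for affine functions in the Riemannian splitting problem, see \cite{In}).

Section~\ref{sc:prel} collects the standard facts that we use.
Support functions are constructed in Section~\ref{sc:Buse}.
The general splitting theorem is proved in Section~\ref{sc:split},
and Berwald spaces are the subject of Section~\ref{sc:Berwald}.

\section{Preliminaries on Finsler manifolds}\label{sc:prel}

Our references for this section are \cite{BCS}, \cite{Sh} and \cite{Obook}.
Let $M$ be a connected $C^\infty$-manifold of dimension $n\ge2$ without boundary,
and let $m$ be a positive $C^\infty$-measure on it.
Repeated indices are summed.
In a chart we write $\del_i=\del/\del x^i$ and $\del^2u=(\del_i\del_j u)$.

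\subsection{Finsler structures}

A \emph{Finsler structure} $F:TM\lra[0,\infty)$ is positively $1$-homogeneous
and smooth off the zero section, and
\[ g_{ij}(v):=\frac12\frac{\del^2(F^2)}{\del v^i\del v^j}(v) \]
defines an inner product $g_v$ for each $v\neq0$.
Homogeneity gives $v^l\,(\del g_{jl}/\del v^k)(v)=0$.
We denote by $UM$ the set of unit vectors and by $d$ the distance, which need not be symmetric.
The geodesic equation has the form $\ddot\gamma^i+N^i_j(\dot\gamma)\dot\gamma^j=0$,
where $N^i_j$ is the nonlinear connection.
The coefficients of the \emph{Chern connection} are
\begin{equation}\label{eq:Chern}
\Gamma^k_{ij}=\frac12 g^{kl}(\delta_i g_{jl}+\delta_j g_{il}-\delta_l g_{ij}),
\qquad \delta_i:=\frac{\del}{\del x^i}-N^r_i\frac{\del}{\del v^r}.
\end{equation}

We always assume that $(M,F)$ is forward and backward complete.
Thus geodesics extend to $\R$, and any two points are joined by a minimal geodesic.
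A unit speed, globally minimizing geodesic is a \emph{ray} if it is defined on $[0,\infty)$,
and a \emph{straight line} if it is defined on $\R$.
We need the following standard property of the distance.
\begin{itemize}
\item[(D)] If a minimal geodesic from $x$ to $y\ne x$ remains minimal when extended slightly
beyond one of its ends, then $d$ is smooth near $(x,y)\in M\times M$.
\end{itemize}
Indeed, such a geodesic is the only minimal one from $x$ to $y$, and its ends are not conjugate
(\cite[Chapter~8]{BCS}).
Minimal geodesics between nearby points are therefore close to it,
and they depend smoothly on their ends by the inverse function theorem.

\subsection{Weighted Ricci curvature}

Let $V$ be a nowhere vanishing vector field whose integral curves are geodesics.
Then $\Ric(V)$ is the Ricci curvature of the Riemannian metric $g_V$ in the direction $V$
(\cite[\S6.2]{Sh}).
As in \cite{Osplit}, we use this as the description of $\Ric$.
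Define $\Psi:UM\lra\R$ by $m=e^{-\Psi(v)}\vol_{g_v}$, an identity of densities at the base point of $v$.

\begin{definition}[\cite{Oint}]
Let $\gamma$ be the geodesic with $\dot\gamma(0)=v\in UM$, and put $\psi:=\Psi\circ\dot\gamma$. Then
\[ \Ric_\infty(v):=\Ric(v)+\psi''(0),\qquad
 \Ric_N(v):=\Ric_\infty(v)-\frac{\psi'(0)^2}{N-n}\quad(n<N<\infty), \]
and $\Ric_n(v):=\lim_{N\downarrow n}\Ric_N(v)$.
\end{definition}

Note that $\Ric_N$ is nondecreasing in $N$.

\subsection{Distance functions}

The \emph{gradient} $\Nabla u$ is the Legendre transform of $du$.
Where $du\ne0$, it is characterized by $du=g_{\Nabla u}(\Nabla u,\cdot)$.
The \emph{Laplacian} is $\Lap u:=\Div_m\Nabla u$.
The Jacobian matrix of the Legendre transform is the inverse of $(g_{ij})$.
Hence, in a chart and where $du\neq0$,
\begin{equation}\label{eq:Lap}
\Lap u=a^{ij}(du)\,\del_i\del_j u+\beta(du),\qquad a^{ij}(du)=g^{ij}(\Nabla u),
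\end{equation}
with smooth functions $a^{ij}$ and $\beta$ of the nonzero covector $du$ (including its base point).

A smooth function $u$ on an open set is called a \emph{distance function} if $F(\Nabla u)\equiv1$.
Put $V:=\Nabla u$.
For unit vectors $v$ we have $du(v)\le1$, with equality exactly when $v=V$.
The integral curves of $V$ are thus locally minimizing, and hence geodesics.
Moreover, $V$ is also the gradient of $u$ for $g_V$, and it has unit length.
Let $\Nabla^2u$ be the Hessian of $u$ for $g_V$, with trace and Hilbert--Schmidt norm taken in $g_V$.
Along an integral curve $\gamma$ of $V$, put $\psi:=\Psi\circ\dot\gamma$.
The Riemannian Bochner formula for $(g_V,m)$ reduces to the traced Riccati equation:
\begin{equation}\label{eq:Ric}
(\Lap u\circ\gamma)'=-\|\Nabla^2u\|^2-\Ric_\infty(\dot\gamma),\qquad
\tr\Nabla^2u=\Lap u+\psi'.
\end{equation}

Although $g_V$ depends on $u$, the Hessian has the simple expression
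\begin{equation}\label{eq:Hess}
(\Nabla^2u)_{ij}=\del_i\del_j u-\Gamma^k_{ij}(V)\,\del_k u.
\end{equation}
To check this, note that the Christoffel symbols of $g_V$ are given by \eqref{eq:Chern}
with $\delta_i$ replaced by $\delta_i+E^r_i\,\del/\del v^r$, where $E^r_i:=\del_iV^r+N^r_i(V)$.
After contraction with $\del_ku=g_{kl}(V)V^l$, the additional terms are
\[ \frac12V^l\bigg(E^r_i\frac{\del g_{jl}}{\del v^r}+E^r_j\frac{\del g_{il}}{\del v^r}
 -E^r_l\frac{\del g_{ij}}{\del v^r}\bigg)(V). \]
The first two vanish by homogeneity.
The third vanishes since $V^lE^r_l=0$ is the geodesic equation.
By \eqref{eq:Hess}, $\Nabla^2u$ is the Finsler Hessian of \cite{Osplit} with an index lowered.

If two distance functions $u,w$ have the same differential at a point,
then \eqref{eq:Lap} and \eqref{eq:Hess} show that, at this point,
\begin{equation}\label{eq:diff}
\Nabla^2w-\Nabla^2u=\del^2(w-u),\qquad \tr(\Nabla^2w-\Nabla^2u)=\Lap w-\Lap u.
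\end{equation}

\subsection{Berwald spaces}

We call $(M,F)$ a \emph{Berwald space} if $\Gamma^k_{ij}(v)$ depends only on the base point of $v$.
An equivalent condition is that the geodesic equation be quadratic in the velocity.
In this case $\Gamma^k_{ij}$ defines a torsion-free linear connection $D$ with the same geodesics as $F$.
Its parallel transports are linear isometries of $F$,
and $\Ric(v)$ is the trace of $w\longmapsto R^D(w,v)v$.
See \cite[Chapter~10]{BCS} for these facts.

\section{Support functions for Busemann functions}\label{sc:Buse}

For the rest of the article we make the following assumption.
\begin{itemize}
\item[(A)] $(M,F)$ is forward and backward complete, $\Ric_N\ge0$ for some $N\in[n,\infty]$,
and $\Psi$ is bounded above in the case $N=\infty$.
\end{itemize}

\begin{lemma}\label{lm:comp}
There is a continuous function $\Lambda:UM\lra(0,\infty)$ such that,
for every distance function $u$ and every integral curve $\gamma:[0,T]\lra M$ of $\Nabla u$,
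\[ \Lap u\big(\gamma(0)\big)\ge-\frac{\Lambda(\dot\gamma(0))}{T},\qquad
 \Lap u\big(\gamma(T)\big)\le\frac{\Lambda(\dot\gamma(T))}{T}. \]
In particular, $\Lap u=0$ along any integral curve defined on all of $\R$.
\end{lemma}

\begin{proof}
We may assume $N>n$.
By \eqref{eq:Ric}, $y:=\Lap u\circ\gamma$ satisfies $y'\le-(y+\psi')^2/n-\Ric_\infty(\dot\gamma)$.
If $N<\infty$, then the Cauchy--Schwarz inequality gives
\[ y'\le-\frac{(y+\psi')^2}{n}-\frac{(\psi')^2}{N-n}\le-\frac{y^2}{N}, \]
and we put $\lambda:=y$, $c:=1/N$.
If $N=\infty$, then we put $\lambda:=e^{2\psi/n}y$, $c:=e^{-2\sup\Psi/n}/n$, and find
\[ \lambda'\le e^{2\psi/n}\,\frac{2y\psi'-(y+\psi')^2}{n}\le-\frac{e^{-2\psi/n}}{n}\lambda^2. \]
In both cases $\lambda'\le-c\lambda^2$.
If $\lambda(T)>0$, then $\lambda>0$ and $(1/\lambda)'\ge c$ on $[0,T]$, so that $\lambda(T)\le1/(cT)$.
In the same way, $\lambda(0)\ge-1/(cT)$.
Take $\Lambda:=1/c$ or $\Lambda:=e^{-2\Psi/n}/c$, respectively.
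\end{proof}

Now fix a straight line $\eta$, and put
\[ \bb^+_t(x):=t-d\big(x,\eta(t)\big),\qquad \bb^-_t(x):=d\big(\eta(-t),x\big)-t\qquad(t>0). \]
The triangle inequality shows that $\bb^+_t\le\bb^-_t$, that $\bb^+_t$ is nondecreasing in $t$,
and that $\bb^-_t$ is nonincreasing in $t$.
It also shows that these functions are $1$-Lipschitz, meaning that $f(y)-f(x)\le d(x,y)$.
They therefore converge locally uniformly, as $t\to\infty$, to $1$-Lipschitz functions
\[ \bb^+\le\bb^-,\qquad \text{with}\quad \bb^+\big(\eta(t)\big)=\bb^-\big(\eta(t)\big)=t. \]
Here $\bb^+$ is the \emph{Busemann function} of $\eta$,
and $-\bb^-$ is that of the reversed line for the Finsler structure $F(-v)$.

Given $x\in M$, take unit speed minimal geodesics from $x$ to $\eta(i)$ and from $\eta(-i)$ to $x$.
Along them $\bb^+_i$ and $\bb^-_i$, respectively, increase at unit rate.
Let $i\to\infty$ along a subsequence for which their velocities at $x$ converge.
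We obtain a curve $\sigma:\R\lra M$ with $\sigma(0)=x$, possibly broken at $x$,
whose two halves are unit speed minimal geodesics and which satisfies
\begin{equation}\label{eq:sigma}
\bb^+\big(\sigma(t)\big)=\bb^+(x)+t,\qquad \bb^-\big(\sigma(-t)\big)=\bb^-(x)-t\qquad(t\ge0).
\end{equation}
For $T\ge1$, define the \emph{support functions at $x$} by
\[ u_T(y):=\bb^+(x)+T-d\big(y,\sigma(T)\big),\qquad w_T(y):=\bb^-(x)-T+d\big(\sigma(-T),y\big). \]

\begin{lemma}\label{lm:supp}
\begin{enumerate}[{\rm(i)}]
\item We have $u_T\le\bb^+$ and $\bb^-\le w_T$ on $M$, with equality at $x$.
Near $x$, both $u_T$ and $w_T$ are distance functions.
\item For each compact subset $K$ of a chart there is $C>0$ such that, for all $x\in K$ and $T\ge1$,
\[ \Lap u_T(x)\ge-\frac CT,\quad \Lap w_T(x)\le\frac CT,\quad
 \del^2u_T(x)\ge-CI,\quad \del^2w_T(x)\le CI. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequalities follow from \eqref{eq:sigma} and the Lipschitz property.
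By (D), $u_T$ is a distance function near $\sigma([0,T))$, and $w_T$ is one near $\sigma((-T,0])$.
These pieces of $\sigma$ are integral curves of their gradients.

(ii) The first two bounds follow from Lemma~\ref{lm:comp}, applied along these pieces.
The triangle inequality gives $u_T\ge u_1$ with equality at $x$, and so $\del^2u_T(x)\ge\del^2u_1(x)$.
The pairs $(\gamma(0),\gamma(1))$, where $\gamma$ runs over the rays starting in $K$,
form a compact set near which $d$ is smooth by (D).
Hence $\del^2u_1(x)$ is bounded uniformly in $x\in K$.
The bound for $w_T$ follows likewise from $w_T\le w_1$.
\end{proof}

\section{The diffeomorphic splitting}\label{sc:split}

We keep the straight line $\eta$ and the notation of the previous section.

\begin{proposition}\label{pr:equal}
We have $\bb^+=\bb^-$ on $M$.
\end{proposition}

\begin{proof}
The function $f:=\bb^--\bb^+$ is nonnegative and vanishes on $\eta$.
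Suppose that $f\not\equiv0$.
Since $M$ is connected, the zero set of $f$ has a boundary point $z$.
Translating and rescaling a chart around $z$, we arrange that it contains the closed unit ball $B\subset\R^n$,
that $|z|<1$, and that $f>0$ on $\{|x|\le\rho\}$ for some $\rho>0$.
Below, $C$ and $\theta$ denote positive constants independent of $k$, $\ve$ and $T$.

For $k\ge1$, put $h(x):=e^{-k|x|^2/2}$, so that
\[ |dh|\le kh,\qquad \del^2h=(k^2x\otimes x-kI)h\ge-kI\qquad\text{on }B. \]
Choose $\ve\in(0,1/k)$ so small that $f-\ve h>0$ on $\{|x|\le\rho\}$.
At $z$ this function equals $-\ve h(z)$, which is negative and smaller than all its values on $\del B$.
Hence its minimum over $B$ is attained at a point $x$ with $\rho<|x|<1$.

Let $u=u_T$ and $w=w_T$ be the support functions at $x$.
Then $w-u-\ve h$ also has a local minimum at $x$.
Thus, at $x$,
\[ dw-du=\ve\,dh,\qquad \del^2w-\del^2u\ge\ve\,\del^2h\ge-I. \]
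Together with Lemma~\ref{lm:supp}(ii), the last inequality bounds $\del^2u$ from both sides:
\[ -CI\le\del^2u\le\del^2w+I\le(C+1)I. \]
The covectors $du$ and $dw$ lie in the compact set of unit covectors over $B$.
On this set $a^{ij}$ and $\beta$ are Lipschitz, and $(a^{ij})\ge\theta I$.
By \eqref{eq:Lap} we obtain, at $x$,
\begin{align*}
\Lap w-\Lap u
&=a^{ij}(dw)\,\del_i\del_j(w-u)+\big(a^{ij}(dw)-a^{ij}(du)\big)\del_i\del_ju+\beta(dw)-\beta(du)\\
&\ge\ve\,a^{ij}(dw)\,\del_i\del_jh-C\ve|dh|\\
&\ge\ve h(x)\,(\theta\rho^2k^2-Ck).
\end{align*}
Fix $k$ so large that the last factor is positive, and then fix $\ve$ and $x$ as above.
The resulting positive lower bound does not depend on $T$.
This contradicts the estimate $\Lap w_T(x)-\Lap u_T(x)\le C/T$ of Lemma~\ref{lm:supp}(ii).
\end{proof}

From now on we write $\bb:=\bb^+=\bb^-$.

\begin{proposition}\label{pr:smooth}
The function $\bb$ is a $C^\infty$ distance function on $M$ with $\Nabla^2\bb=0$ and $\Lap\bb=0$.
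The maximal integral curves of $\Nabla\bb$ are straight lines.
\end{proposition}

\begin{proof}
\emph{First derivatives.}
Fix $x\in M$, and take $\sigma$, $u_T$, $w_T$ as above.
By \eqref{eq:sigma}, the $1$-Lipschitz function $\bb$ increases at unit rate along all of $\sigma$.
So $\sigma$ is globally minimizing, and hence an unbroken straight line.
For $S,T\ge2$ we have
\begin{equation}\label{eq:squeeze}
u_T\le\bb\le w_S\ \text{ on }M,\qquad\text{with equality on }\sigma([-S,T]).
\end{equation}
By (D), $u_T$ and $w_S$ are distance functions near $\sigma((-S,T))$, with gradient $\dot\sigma$ along $\sigma$.
Therefore $\bb$ is differentiable at $x$, and $\Nabla\bb(x)=\dot\sigma(0)$.

This gradient is continuous.
Indeed, suppose that $x_i\to x$ and $\Nabla\bb(x_i)\to v$.
Passing to the limit in \eqref{eq:sigma} gives $\bb(\exp_x(tv))=\bb(x)+t$ for $t\ge0$.
Hence $d\bb(v)=1$, and $v=\Nabla\bb(x)$.

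\emph{Hessians of the support functions.}
On the segment $\sigma([0,1])$, it follows from \eqref{eq:squeeze} and \eqref{eq:diff}
that $\Nabla^2w_S-\Nabla^2u_T$ is positive semi-definite with trace $\Lap w_S-\Lap u_T$.
Lemma~\ref{lm:comp} then gives, with $C$ independent of $S$ and $T$,
\[ -\frac CT\le\Lap u_T\le\Lap w_S\le\frac CS,\qquad\text{and hence}\qquad
 \|\Nabla^2w_S-\Nabla^2u_T\|\le\frac CS+\frac CT. \]
By the Cauchy criterion, $\Nabla^2u_T$ and $\Nabla^2w_T$ converge uniformly on the segment,
as $T\to\infty$, to one and the same continuous limit.
This limit is zero, because \eqref{eq:Ric} and $\Ric_\infty\ge0$ imply
\[ \int_0^1\|\Nabla^2w_T\|^2\big(\sigma(t)\big)\,dt
 \le\Lap w_T\big(\sigma(0)\big)-\Lap w_T\big(\sigma(1)\big)\le\frac{2C}T. \]
In a chart around $x$, \eqref{eq:Hess} now shows that $\del^2u_T(x)$ and $\del^2w_T(x)$ both converge to $Q(x)$,
where
\[ Q_{ij}:=\Gamma^k_{ij}(\Nabla\bb)\,\del_k\bb \]
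is a continuous matrix function on the chart.

\emph{Second derivatives.}
By \eqref{eq:squeeze}, the second differences of $\bb$ at $x$ lie between those of $u_T$ and $w_T$.
Letting first $s\to0$ and then $T\to\infty$, we get
\[ \lim_{s\to0}\frac{\bb(x+se)+\bb(x-se)-2\bb(x)}{s^2}=Q_{ij}(x)e^ie^j \]
for every $x$ in the chart and every $e\in\R^n$.
Recall Schwarz's lemma: a continuous function $\phi$ on an interval is affine
if its symmetric second derivative vanishes everywhere.
(For $\delta>0$, the sum of $\pm\phi(t)+\delta t^2$ and any affine function has no local maximum,
so that $\pm\phi(t)+\delta t^2$ is convex.)
Apply it to $\bb(x+te)$ minus a second primitive of $Q_{ij}(x+te)e^ie^j$.
We find that $\bb$ is $C^2$ on each coordinate line with direction $e$, with $\del_e^2\bb=Q_{ij}e^ie^j$.
Integrating by parts along these lines and polarizing in $e$, we obtain
\begin{equation}\label{eq:system}
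\del_i\del_j\bb=\Gamma^k_{ij}(\Nabla\bb)\,\del_k\bb
\end{equation}
in the sense of distributions.
Since $\Nabla\bb\ne0$, the right hand side is $C^{r-1}$ whenever $\bb$ is $C^r$,
and then $\bb$ is $C^{r+1}$.
Starting from $r=1$, we see that $\bb$ is smooth.

By \eqref{eq:Hess}, the system \eqref{eq:system} says that $\Nabla^2\bb=0$.
The lines $\sigma$ are integral curves of $\Nabla\bb$, because $d\bb(\dot\sigma)=F(\dot\sigma)=1$.
Finally, $\Lap\bb=0$ by Lemma~\ref{lm:comp}.
\end{proof}

We can now prove the general splitting theorem
(Proposition~4.3, Corollary~4.4 and Theorem~4.6 of \cite{Osplit}; we use the numbering of the arXiv version).

\begin{theorem}[Diffeomorphic splitting]\label{th:split}
Assume {\rm(A)}, and let $\bb$ be the Busemann function of a straight line in $M$.
Then $\bb$ is smooth, $F(\Nabla\bb)=1$, $\Lap\bb=0$ and $\Nabla^2\bb=0$.
The flow $\varphi_t$ of $\Nabla\bb$ is complete and, with $M':=\bb^{-1}(0)$, the map
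\[ \Phi:M'\times\R\lra M,\qquad \Phi(x,t):=\varphi_t(x), \]
is a diffeomorphism with the following properties.
\begin{enumerate}[{\rm(i)}]
\item It carries $m'\times\bL^1$ to $m$, where $m'$ is a positive smooth measure on $M'$
and $\bL^1$ is the Lebesgue measure.
\item It carries the product metric $g_{\Nabla\bb}|_{TM'}+dt^2$ to $g_{\Nabla\bb}$.
\item Each curve $t\longmapsto\Phi(x,t)$ is a straight line along which $\Psi(\Nabla\bb)$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
The assertions on $\bb$, the completeness of the flow and the straightness of its orbits
are contained in Proposition~\ref{pr:smooth}.
Put $V:=\Nabla\bb$.
Since $\bb\circ\varphi_t=\bb+t$, the map $\Phi$ has the smooth inverse
$y\longmapsto(\varphi_{-\bb(y)}(y),\bb(y))$.
The flow preserves $m$ because $\Div_mV=\Lap\bb=0$, which gives (i).
It preserves $g_V$ because the Lie derivative of $g_V$ along $V$ is $2\Nabla^2\bb=0$.
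As $V$ is a $g_V$-unit normal of $M'$, this gives (ii).
The flow then also preserves the density $e^{-\Psi(V)}$ of $m$ with respect to $\vol_{g_V}$,
which completes (iii).
\end{proof}

\section{The Berwald case}\label{sc:Berwald}

Let $(M,F,m)$ now be a Berwald space satisfying (A).
A smooth function $f$ is \emph{affine} if $df$ is parallel for $D$.
Such a function is affine along each geodesic.
By \eqref{eq:system}, \emph{the Busemann function of every straight line is affine}.

\begin{lemma}\label{lm:affine}
If $f$ is a nonconstant affine function, then $\Nabla f$ is parallel, $\Div_m\Nabla f=0$,
and the integral curves of $\Nabla f$ are straight lines up to a constant change of speed.
\end{lemma}

\begin{proof}
Parallel transports are linear isometries, so they commute with the Legendre transform.
Thus $\Nabla f$ is parallel, and we may normalize it to have $F(\Nabla f)\equiv1$.
Its integral curves are geodesics, hence defined on $\R$.
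They are minimizing since $f$ is $1$-Lipschitz, and Lemma~\ref{lm:comp} gives $\Lap f=0$.
\end{proof}

\begin{proposition}\label{pr:prod}
Let $f_1,\dots,f_l$ be affine functions, and let $X_1,\dots,X_l$ be parallel vector fields
with $\Div_mX_j=0$ and $df_i(X_j)=\delta_{ij}$.
Put $f:=(f_1,\dots,f_l)$ and $\ol M:=f^{-1}(0)$.
For $p\in\R^l$, let $\varphi_p$ be the time-one map of $X_p:=p^jX_j$.
\begin{enumerate}[{\rm(i)}]
\item The maps $\varphi_p$ are measure-preserving isometries of $(M,F)$,
and $\varphi_{p+q}=\varphi_p\circ\varphi_q$.
\item The map $(x,p)\longmapsto\varphi_p(x)$ is a diffeomorphism from $\ol M\times\R^l$ to $M$.
It carries $\ol m\times\bL^l$ to $m$ for a positive smooth measure $\ol m$ on $\ol M$.
A curve in $M$ is a geodesic if and only if both of its components are.
\item The $(n-l)$-dimensional submanifold $\ol M$ is totally convex and geodesically complete,
and $(\ol M,F|_{T\ol M},\ol m)$ is a Berwald space with $\Ric_{N-l}\ge0$.
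\item All orbits $\Sigma_x:=\{\varphi_p(x)\}_{p\in\R^l}$, with the induced Finsler structure,
are isometric to one $l$-dimensional Minkowski normed space.
In particular, their flag curvature vanishes.
\end{enumerate}
\end{proposition}

\begin{proof}
Parallel vector fields are complete, since their integral curves are geodesics.
They commute, since $D$ is torsion-free.
Thus $p\longmapsto\varphi_p$ is an action of $\R^l$.
It preserves $m$ and satisfies $f\circ\varphi_p=f+p$.
This gives the product decomposition of $(M,m)$, as in Theorem~\ref{th:split}.

In product coordinates $(x,p)$, the vector fields $\del/\del p^j=X_j$ and the forms $dp^j=df_j$ are parallel.
Hence every coefficient of $D$ with an upper or lower index belonging to $\R^l$ vanishes.
In particular, the coordinate frame is parallel along the orbits.
So $F$ does not depend on $p$, which proves (i).
Then the remaining coefficients of $D$ do not depend on $p$ either.
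Therefore $D$ is the product of a connection $\ol D$ on $\ol M$ and the flat connection of $\R^l$.

Since $f$ is affine along geodesics, $\ol M$ contains every geodesic that is tangent to it
or joins two of its points.
So $\ol M$ is totally convex and geodesically complete,
and the geodesics of $F|_{T\ol M}$ are those of $\ol D$.
This completes (ii), and shows that $\ol M$ is a Berwald space with the same $\Ric$ as $M$ on $T\ol M$.

To compare the weights, take a unit speed geodesic $\gamma$ in $\ol M$
and a parallel frame $e_1,\dots,e_{n-l}$ of $T\ol M$ along it.
Parallel transport preserves $F$ and $\dot\gamma$, and hence $g_{\dot\gamma}$.
Up to additive constants, the weight functions of $\ol M$ and of $M$ along $\dot\gamma$ are therefore
\[ -\log\ol m(e_1,\dots,e_{n-l})\qquad\text{and}\qquad-\log m(e_1,\dots,e_{n-l},X_1,\dots,X_l), \]
where the measures are regarded as densities.
These two expressions are equal by (ii).
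As $(N-l)-(n-l)=N-n$, the curvature $\Ric_{N-l}$ of $\ol M$ equals $\Ric_N$ of $M$ on $T\ol M$.
This proves (iii).

Finally, $F(X_q)$ is constant on $M$ for each $q\in\R^l$.
So each embedding $p\longmapsto\varphi_p(x)$ pulls $F$ back to the same norm $q\longmapsto F(X_q)$,
which proves (iv).
\end{proof}

With $l=1$, $f_1=\bb$ and $X_1=\Nabla\bb$, this shows that the flow in Theorem~\ref{th:split}
consists of isometries (\cite[Proposition~5.2]{Osplit}).
Using all affine functions, we obtain Corollary~5.3 and Theorem~5.4 of \cite{Osplit} together.

\begin{theorem}[Isometric splitting]\label{th:Berwald}
Let $(M,F,m)$ be a Berwald space satisfying {\rm(A)}.
Then there are $l\in\{0,\dots,n\}$, a submanifold $\ol M$ and maps $\varphi_p$, $p\in\R^l$,
with the properties {\rm(i)--(iv)} of Proposition~$\ref{pr:prod}$,
such that the Busemann function of every straight line in $M$ is constant on $\ol M$.
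Moreover, $\ol M$ contains no straight line.
\end{theorem}

\begin{proof}
Fix $o\in M$.
An affine function vanishing at $o$ is determined by its differential at $o$.
So the space of such functions has a basis $f_1,\dots,f_l$ with $l\le n$.
Consider the linear map
\[ X\longmapsto\big(df_1(X),\dots,df_l(X)\big)\in\R^l \]
on the space of parallel vector fields with $\Div_mX=0$ (each entry is a constant function).
It is onto.
Otherwise some nontrivial linear combination $h$ of the $f_i$ would satisfy $dh(X)=0$ for all such $X$,
whereas $X=\Nabla h$ is admissible by Lemma~\ref{lm:affine} and $dh(\Nabla h)>0$.
We can thus choose $X_1,\dots,X_l$ as in Proposition~\ref{pr:prod}.

Every affine function is constant on $\ol M=f^{-1}(0)$, and in particular so is every Busemann function
of a straight line.
A straight line of $\ol M$ would be one of $M$ by total convexity,
and its Busemann function would not be constant on $\ol M$.
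\end{proof}

\begin{remark}
The first induction in \cite{Osplit} stops at a factor $M'$ without straight lines,
and \cite[Remark~5.5]{Osplit} leaves open whether the second one can split $M'$ further.
It cannot.
If a Busemann function were nonconstant on $M'$, then Lemma~\ref{lm:affine},
applied to its restriction, would produce a straight line in $M'$.
\end{remark}

For completeness we derive the topological consequence (\cite[Theorem~5.6]{Osplit}),
by the argument of Cheeger and Gromoll (\cite{CG}).

\begin{corollary}[Betti number estimate]
Let $(M,F,m)$ be a compact Berwald space with $\Ric_N\ge0$ for some $N\in[n,\infty]$,
and split its universal cover as $\ol M\times\R^l$ by Theorem~$\ref{th:Berwald}$.
Then $\ol M$ is compact, and $\pi_1(M)$ has a finite normal subgroup $\Xi$ such that
$\Z^l$ is a normal subgroup of finite index in $\pi_1(M)/\Xi$.
In particular, the first Betti number of $M$ is at most $l$.
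\end{corollary}

\begin{proof}
The universal cover satisfies (A), since $UM$ is compact.
The deck group $G=\pi_1(M)$ preserves the space of affine functions.
Hence it acts affinely on $\R^l$, in such a way that $f=(f_1,\dots,f_l)$ is equivariant.
The linear parts preserve the norm $\xi\longmapsto F(\Nabla(\xi^if_i))$ on the dual of $\R^l$.
They thus form a bounded group, and preserve some inner product.

If $\ol M$ is noncompact, then it contains a ray $\gamma$.
Suitable $G$-translates of the vectors $\dot\gamma(i)$ subconverge to the initial velocity $v$ of a straight line.
We have $df(v)=0$, since $\ker df$ is $G$-invariant.
This is impossible, because the Busemann function of that line is affine
and has derivative $1$ in the direction $v$.

So $\ol M$ is compact and $f$ is proper.
It follows that $G$ acts properly discontinuously and cocompactly on $\R^l$ by Euclidean isometries.
The kernel $\Xi$ of this action is finite, and Bieberbach's theorem provides the subgroup $\Z^l\subset G/\Xi$.
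A homomorphism $G\lra\R$ vanishes on $\Xi$ and is determined by its values on $\Z^l$,
which gives the last assertion.
\end{proof}

\end{document}
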